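\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qA}{\mathcal A}
\newcommand{\qB}{\mathcal B}
\newcommand{\qC}{\mathcal C}
\newcommand{\qD}{\mathcal D}
\newcommand{\qM}{\mathcal M}
\newcommand{\qN}{\mathcal N}
\newcommand{\qP}{\mathcal P}
\newcommand{\qR}{\mathcal R}
\newcommand{\qW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\dist}{\operatorname{dist}}

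\begin{document}

\title{The Isomorphism Problem for\\ Noncommutative Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which stationary noncommutative Markov chains over finite-dimensional algebras are conjugate to Bernoulli shifts. Every aperiodic chain contains a canonical Bernoulli shift of finite index, and the chain is itself Bernoulli if and only if its dual weak Markov process is observable by a certain classical subprocess. If the system or the noise is a matrix algebra then this means asymptotic completeness, so the sufficient condition of K\"ummerer and Maassen is also necessary. Beyond the Bernoulli case we find rigidity: among controlled unitary couplings, almost every coupling is determined by the conjugacy class of its shift. In particular two-qubit gates produce a continuum of pairwise non-conjugate aperiodic Markov shifts on the hyperfinite $\mathrm{II}_1$ factor, all of entropy $\log 2$.
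\end{abstract}

\section{Introduction}

A stationary Markov chain in the sense of operator algebras is generated by a state preserving $*$-homomorphism
\[
j\colon \qA\to\qA\otimes\qC
\]
which describes one interaction of a system $(\qA,\phi)$ with a noise $(\qC,\psi)$. If the interaction is repeated with fresh copies of the noise we obtain an automorphism of a von Neumann algebra, the \emph{Markov shift}. The noise alone evolves by a \emph{Bernoulli shift}, the translation on an infinite tensor product. The isomorphism problem asks when a Markov shift is conjugate to a Bernoulli shift, and what distinguishes Markov shifts from each other.

For commutative algebras the answer is the theorem of Friedman and Ornstein \cite{FO70,Or70}: every aperiodic chain is Bernoulli, and entropy is a complete invariant. K\"ummerer and Maassen \cite{KM00} approached the noncommutative problem by scattering theory. If the chain is \emph{asymptotically complete} then a M{\o}ller operator conjugates it to the shift of its noise. For commutative chains this property amounts to the existence of a synchronizing word \cite{GKL06}, so there it is far from necessary. Gohm \cite{Go12} recognized asymptotic completeness as a notion of linear system theory: a weak Markov process dual to the chain is observable by a subprocess with one-dimensional internal space. He also proposed to study subprocesses of higher dimension. On the Bernoulli side, the entropy of Connes and St{\o}rmer \cite{CS75} has very recently been shown to classify their Bernoulli shifts \cite{CSiso}. As far as we know, no necessary and sufficient condition for a Markov shift to be Bernoulli has been available.

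In this paper we give such a condition for all chains with finite-dimensional $\qA$ and $\qC$, and we show that the classification by entropy breaks down completely where it fails.

In Section 2 we construct the Markov shift and recall the dual weak process. In Section 3 we single out a subprocess, in general of higher dimension, which carries the classical part of the chain. We prove that, together with the noise, it generates exactly the observables which become central in the far future. The point is that this second description refers only to the automorphism. Hence the algebra is a conjugacy invariant, although the splitting into system and noise is not.

Section 4 contains the first main result, Theorem \ref{thm:main}: \emph{a Markov shift is Bernoulli if and only if the chain is aperiodic and its dual weak process is observable by the classical subprocess.} Both conditions can be checked by linear algebra. The criterion contains the theorems of Friedman--Ornstein and of K\"ummerer--Maassen as its two extreme cases. If $\qA$ or $\qC$ is a factor it says that asymptotic completeness is necessary. We also find the unital qubit channels which admit a Bernoulli dilation, and it turns out that aperiodicity is not enough.

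In Sections 5 and 6 we study couplings in which the noise controls a unitary $u_s$ acting on the system. The second main result, Theorem \ref{thm:rigid}, says that \emph{for almost all $(u_s)$ the conjugacy class of the Markov shift determines, within this family, the unitaries and their probabilities}, up to a change of basis. In particular it determines the transition operator. The proof plays the invariant of Section 3 for the two directions of time against each other.

Some of our tools are old. The failure of asymptotic abelianness is a familiar obstruction to the Bernoulli property, and non-Bernoullian quantum K-systems of equal entropy were constructed in another way in \cite{GN98}. The rearrangement of tensor factors in Section 4 is in the spirit of Meshalkin \cite{Me59}. The passage from normalizers to cocycles in Section 5 follows \cite{FM77}, and Section 6 uses translation lengths on trees \cite{CM87}. The classical Friedman--Ornstein theorem is used and not reproved. We do not classify all non-Bernoulli chains.

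\section{Markov Shifts and Dual Weak Processes}

All states on von Neumann algebras are faithful and normal. For a state $\omega$ we denote the GNS vector by $\Omega$ and put $\|x\|_\omega=\|x\Omega\|$. On bounded sets this norm gives the strong topology. A von Neumann subalgebra $\qB$ which is invariant under the modular group is the range of an $\omega$-preserving conditional expectation \cite{Ta72}, and so $x\in\qB$ if and only if $x\Omega\in\overline{\qB\Omega}$. We write $\Cent$ for the center and $\tr$ for the normalized trace.

A \emph{system} $(\qM,\omega,\alpha)$ is a von Neumann algebra with a state and a state preserving automorphism. A \emph{conjugacy} of systems is an isomorphism which respects the states and intertwines the automorphisms. The \emph{Bernoulli shift} with base $(\qC,\psi)$ is the translation on $\bigotimes_\Z(\qC,\psi)$. Here the base may be any von Neumann algebra with a state.

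\begin{Definition}
A \emph{chain} consists of finite-dimensional $C^*$-algebras with states $(\qA,\phi)$, $(\qC,\psi)$ and a unital $*$-homomorphism $j\colon\qA\to\qA\otimes\qC$ which satisfies $(\phi\otimes\psi)\circ j=\phi$ and intertwines the modular groups. Its \emph{transition operator} is $T=(\id\otimes\psi)\circ j$. The chain is \emph{aperiodic} if $T^k(a)\to\phi(a)1$ for all $a\in\qA$.
\end{Definition}

The modular condition is the usual one for Markov dilations \cite{Ku85}. It is void for traces.

On $\qM^{+}=\qA\otimes\qC_1\otimes\qC_2\otimes\cdots$, with copies $\qC_k$ of $\qC$ and the product state, consider the endomorphism which acts as $j\colon\qA\to\qA\otimes\qC_1$ and moves $\qC_k$ to $\qC_{k+1}$. It preserves the state and commutes with the modular group. An inductive limit therefore extends it to a system $(\qM,\omega,\alpha)$ in which $\bigcup_k\alpha^{-k}(\qM^+)$ is dense. This is the \emph{Markov shift} of the chain. For all integers $k$ and $l\le m$ we put
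\[
\qA_k=\alpha^k(\qA),\qquad \qC_k=\alpha^{k-1}(\qC_1),\qquad
\qM_{l,m}=\qA_l\vee\qC_{l+1}\vee\dots\vee\qC_m .
\]
Each $\qM_{l,m}$ is a copy of $\qA\otimes\qC^{\otimes(m-l)}$ with the product state, invariant under the modular group. These algebras increase as $l\to-\infty$ and $m\to\infty$, and their union is dense. We have $\omega(b\,\alpha^k(a))=\phi(b\,T^k(a))$ for $a,b\in\qA$ and $k\ge0$.

On $\qN=\bigvee_{k\in\Z}\qC_k$ the automorphism $\alpha$ is the Bernoulli shift with base $(\qC,\psi)$. The chain is \emph{asymptotically complete} if $\qN=\qM$.

Remark: One may wish $\qM$ to be generated by the random variables $\qA_k$ alone. This is no restriction. The chain $j\otimes\id$ with system algebra $\qA\otimes\qC$ has this property, it has the same Markov shift as $j$, and it is aperiodic if $j$ is.

Let $\fh$ and $\qP$ be the GNS spaces of $\qA$ and $\qC$. The chain induces an isometry and a unital completely positive map,
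\[
v\colon\fh\to\fh\otimes\qP,\quad a\Omega\mapsto j(a)\Omega,
\qquad
Z(X)=v^*(X\otimes1)v\quad(X\in B(\fh)).
\]
The minimal isometric dilation of $v^*$ is the \emph{dual weak process} of \cite[Section 7]{Go12}, and $Z$ is its transition operator. Because $\alpha$ acts on $\qM_{0,m}\Omega=\fh\otimes\qP^{\otimes m}$ as $v\otimes1$, we have
\begin{equation}\label{eq:Z}
\langle\alpha^k(y)\Omega,(X\otimes1)\,\alpha^k(y)\Omega\rangle
=\langle y\Omega,(Z^k(X)\otimes1)\,y\Omega\rangle
\qquad(y\in\qM_{0,m},\ k\ge0).
\end{equation}
A subspace $\fg\subset\fh$ with $v\fg\subset\fg\otimes\qP$ is called \emph{co-invariant} and defines a \emph{subprocess}. The process is \emph{observable} by this subprocess if $Z^k(P_\fg)\to1$, where $P_\fg$ is the orthogonal projection onto $\fg$. We take this as the definition. By \cite[Theorem 6.3]{Go12} it is equivalent to the following rank condition: if $v=\sum_i A_i\otimes\epsilon_i$ for an orthonormal basis $(\epsilon_i)$ of $\qP$, then $\fh$ is the smallest subspace which contains $\fg$ and is invariant under all $A_i^*$.

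For an arbitrary system we define
\[
\qM_{\pm}=\{x\in\qM:\ [\alpha^k(x),y]\to0\text{ strongly as }k\to\pm\infty,\text{ for all }y\in\qM\}.
\]
Clearly a conjugacy respects $\qM_+$ and $\qM_-$.

\begin{Lemma}\label{lem:dense}
Let $\qB_0$ and $\qM_0$ be unital $*$-subalgebras of $\qM$, with $\qM_0$ strongly dense. If $[\alpha^k(x),y]\to0$ strongly as $k\to\infty$ for $x\in\qB_0$ and $y\in\qM_0$, then $\qB_0''\subset\qM_+$. In particular $\qM_+=\qM$ for every Bernoulli shift.
\end{Lemma}

\begin{proof}
Fix $y\in\qM$. On bounded sets the map $z\mapsto[z,y]$ is continuous at $0$ for $\|\cdot\|_\omega$, and $\alpha$ is isometric for this norm. So if $z\to0$ strongly and boundedly, then $\|[\alpha^k(z),y]\|_\omega\to0$ uniformly in $k\in\Z$. The same is true for $\|[\alpha^k(y),z]\|_\omega=\|[y,\alpha^{-k}(z)]\|_\omega$. By Kaplansky's density theorem we can therefore pass first from $\qM_0$ to $\qM$ and then from $\qB_0$ to $\qB_0''$. For a Bernoulli shift take finite tensors.
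\end{proof}

\section{The Classical Subprocess}

\begin{Definition}
The \emph{classical part} of a chain is the commutative algebra $\qA^c=\qA\cap\Cent(\qM)$. We put $\fg=\qA^c\Omega\subset\fh$.
\end{Definition}

Let $e$ be the projection of $\fh\otimes\qP$ onto $\Cent(\qA\otimes\qC)\Omega$, and let $Y=v^*(1-e)v$.

\begin{Lemma}\label{lem:classical}
\begin{itemize}
\item[(a)] $j(\qA^c)\subset\qA^c\otimes\Cent(\qC)$. In particular $\fg$ is co-invariant.
\item[(b)] $\fg=\bigcap_{k\ge0}\ker Z^k(Y)$. Hence there are $r\ge1$ and $c>0$ with
\begin{equation}\label{eq:gram}
c\,(1-P_\fg)\le\sum_{k=0}^{r-1}Z^k(Y).
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
(a) For $a\in\qA^c$ the element $j(a)=\alpha(a)$ of $\qA\otimes\qC_1$ is central in $\qM$. It commutes with $\qC_1$, so $j(a)=\sum_s a_s\otimes q_s$ with the minimal central projections $q_s$ of $\qC$. It also commutes with $\qM_{-k,0}$, and $\qM_{-k,1}=\qM_{-k,0}\otimes\qC_1$. So each $a_s$ commutes with $\qM_{-k,0}$, for all $k$. Since $a_s\in\qA$ commutes with $\qC_l$ for $l\ge1$, it is central.

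(b) For $y\in\qM_{0,m}$ and $k\geq 0$ formula \eqref{eq:Z} gives
\begin{equation}\label{eq:Y}
\langle y\Omega,(Z^k(Y)\otimes1)\,y\Omega\rangle=\|((1-e)\otimes1)\,\alpha^{k+1}(y)\Omega\|^2 .
\end{equation}
For $y=a\in\qA$ this vanishes if and only if $\alpha^{k+1}(a)$ commutes with $\qM_{0,1}$, that is, if $a$ commutes with $\qA_{-k-1}$ and $\qC_{-k}$. These algebras for $k\ge0$ generate $\qM$ together with the $\qC_l$, $l\ge1$. This proves the formula for $\fg$, and \eqref{eq:gram} follows because $\fh$ is finite-dimensional.
\end{proof}

We call the subprocess defined by $\fg$ the \emph{classical subprocess}.

Remark: In the language of Fornasini-Marchesini systems, $\fg$ is the unobservable subspace for the output map $(1-e)v$, and the sum in \eqref{eq:gram} is an observability Gramian. The kernels $K_r$ of these sums satisfy $K_{r+1}=\{\xi\in\ker Y:v\xi\in K_r\otimes\qP\}$. So they stabilize after at most $\dim\qA$ steps, and $\fg$ can be computed from $j$.

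By Lemma \ref{lem:classical}(a) the algebras $\qB_{l,m}=\alpha^l(\qA^c)\vee\qC_{l+1}\vee\dots\vee\qC_m$ increase as $l\to-\infty$ and $m\to\infty$. They generate
\[
\qB=\qN\vee\bigvee_{k\in\Z}\alpha^k(\qA^c).
\]
This algebra is invariant under $\alpha$ and under the modular group. Let $E_\qB$ be the conditional expectation onto it.

\begin{Theorem}\label{thm:intrinsic}
For every chain the following holds.
\begin{itemize}
\item[(a)] $\qM_+=\qB$.
\item[(b)] $\qB=\qM$ if and only if $Z^k(P_\fg)\to1$. Likewise $\qN=\qM$ if and only if $Z^k(P_{\C\Omega})\to1$.
\item[(c)] $\qB\subset\qM$ has finite index in the sense of Pimsner and Popa \cite{PP86}: there is $\lambda>0$ with $E_\qB(x)\ge\lambda x$ for all $x\ge0$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) If $l+k\ge m'$ then $\alpha^k(\qB_{l,m})$ commutes with $\qM_{l',m'}$. So $\qB\subset\qM_+$ by Lemma \ref{lem:dense}.

For the converse let $\delta(y)$ be the distance of $y\Omega$ from $(\qM_{0,1}'\cap\qM)\Omega$. If $y\in\qM_{0,m}$ with $m\geq1$, then
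\[
\delta(y)=\|((1-e)\otimes1)\,y\Omega\|,
\]
because the conditional expectation onto $\qM_{0,m}$ maps $\qM_{0,1}'\cap\qM$ onto $\qM_{0,1}'\cap\qM_{0,m}=\Cent(\qA\otimes\qC)\otimes\qC^{\otimes(m-1)}$. Further $\fg\otimes\qP^{\otimes m}\subset\qB\Omega$. With \eqref{eq:gram} and \eqref{eq:Y} we obtain
\begin{equation}\label{eq:key}
c\,\dist(y\Omega,\qB\Omega)^2\le c\,\|((1-P_\fg)\otimes1)\,y\Omega\|^2\le\sum_{i=1}^r\delta(\alpha^i(y))^2 .
\end{equation}

Now let $x\in\qM_+$. Choose a finite group $G$ of unitaries which spans $\qM_{0,1}$. The average of $g\,\alpha^k(x)g^*$ over $g\in G$ commutes with $\qM_{0,1}$, and its difference from $\alpha^k(x)$ tends to $0$ strongly. Hence $\delta(\alpha^k(x))\to0$. Given $\varepsilon>0$, choose $x_0$ in some $\qM_{l,m}$ with $\|x-x_0\|_\omega<\varepsilon$. Then $\limsup_k\delta(\alpha^k(x_0))\le\varepsilon$. For large $k$ we can apply \eqref{eq:key} to $y=\alpha^k(x_0)$, and its left hand side does not depend on $k$. This gives
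\[
\dist(x\Omega,\qB\Omega)\le\varepsilon+\varepsilon\sqrt{r/c}.
\]
As $\varepsilon$ is arbitrary, $x\in\qB$.

(b) For $a\in\qA$ and $k,m\ge0$ we apply $\alpha^k$ and use \eqref{eq:Z} to find
\[
\dist(a\Omega,\qB_{-k,m}\Omega)^2=\langle a\Omega,Z^k(1-P_\fg)\,a\Omega\rangle .
\]
So $\qA\subset\qB$ if and only if $Z^k(P_\fg)\to1$. But $\qA\subset\qB$ is equivalent to $\qB=\qM$. The same argument with $\C1$ in place of $\qA^c$ gives the second statement, which is the known criterion of \cite{GKL06} and \cite[Proposition 7.2]{Go12}.

(c) Let $E\colon\qA\to\qA^c$ be the $\phi$-preserving conditional expectation. It is faithful and $\qA$ is finite-dimensional, so $E-\lambda\id$ is completely positive for some $\lambda>0$. On $\qM_{l,m}$ the expectation onto $\qB_{l,m}$ is $E\otimes\id$. Hence $E_{\qB_{l,m}}(x)\ge\lambda x$ for positive $x\in\qM_{l,m}$. Let $l\to-\infty$ and $m\to\infty$, and then use Kaplansky's density theorem.
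\end{proof}

\section{Observability and the Bernoulli Property}

We use the classical theorem \cite{FO70,Or70} in the following form. A mixing stationary Markov chain with finitely many states is isomorphic to every independent identically distributed process with the same entropy.

\begin{Proposition}\label{prop:bernoulli}
If the chain is aperiodic then the restriction of $\alpha$ to $\qM_+$ is conjugate to the Bernoulli shift with base $(\qC,\psi)$.
\end{Proposition}

\begin{proof}
Write $\qA^c=\C^I$, $\qC=\bigoplus_{s\in S}M_{d_s}$ and $\psi=\bigoplus_sp_s\psi_s$, with states $\psi_s$ and a probability vector $p$. By Lemma \ref{lem:classical}(a) there is a map $f\colon I\times S\to I$ with $j(a)(i,s)=a(f(i,s))$ for $a\in\qA^c$. If $|S|=1$, then $T$ restricts to an automorphism of $\qA^c$. Aperiodicity forces $\qA^c=\C1$, so $\qM_+=\qN$ and we are done. From now on let $|S|\ge2$.

The algebras $\alpha^k(\qA^c)$ and $\Cent(\qC_k)$ generate a commutative algebra $L^\infty(X,\mu)$ on which $\alpha$ acts by $F\mapsto F\circ\tau$. It is the algebra of a stationary process $(i_k,s_k)$ in which $s_k$ has law $p$ and is independent of the past, and $i_k=f(i_{k-1},s_k)$. So $(i_{k-1},s_k)_{k\in\Z}$ is a generating Markov chain of entropy $-\sum p_s\log p_s$. It is mixing because the transition matrix of $(i_k)$ is $T|_{\qA^c}$. By the classical theorem there is a measurable map $s'\colon X\to S$ such that the variables $s'\circ\tau^k$ are independent, have law $p$ and generate $L^\infty(X,\mu)$.

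It remains to carry the matrix algebras along. Let
\[
\qR=\bigotimes_{(k,s)\in\Z\times S}(M_{d_s},\psi_s),
\]
and let $\sigma$ be the translation $k\mapsto k+1$ on $\qR$. For a measurable map $t\colon X\to S$ let $\qW(t)\subset L^\infty(X,\mu)\otimes\qR$ be the algebra of all $F$ such that, for almost all $x$, the value $F(x)$ lies in the tensor product of the factors with indices $(k,t(\tau^kx))$, $k\in\Z$. With the product state and the automorphism $F\mapsto\sigma\circ F\circ\tau$ this is a system.

Send $\bigoplus_sc_s\in\qC_k$ to the function whose value at $x$ is $c_{s_k(x)}$, placed in the factor $(k,s_k(x))$. Together with the identity of $L^\infty(X,\mu)$ this gives compatible state preserving embeddings of the $\qB_{l,m}$. They extend to a conjugacy from $\qB=\qM_+$ onto $\qW(s_0)$. In the same way the Bernoulli shift with base $(\qC,\psi)$ is conjugate to $\qW(s')$, because $s'$ generates.

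The sets $\{s_0=s\}$ and $\{s'=s\}$ have equal measure for each $s$, and $\tau$ is ergodic. By Hopf's exhaustion argument each of the first sets can be mapped bijectively onto the corresponding second set by piecewise powers of $\tau$. So there is an invertible transformation $\rho(x)=\tau^{r(x)}x$ with $s'\circ\rho=s_0$. Almost all orbits are infinite, hence $\kappa_x(k)=k+r(\tau^kx)$ is a permutation of $\Z$. It satisfies
\[
s'(\tau^{\kappa_x(k)}x)=s_k(x),\qquad\kappa_{\tau x}(k-1)=\kappa_x(k)-1 .
\]
Over each point $x$ move the factor $(k,s_k(x))$ to the position $(\kappa_x(k),s_k(x))$. By the first identity this defines a state preserving isomorphism $\qW(s_0)\to\qW(s')$. By the second it is a conjugacy.
\end{proof}

Together with Theorem \ref{thm:intrinsic}(c) this shows that every aperiodic Markov shift is an extension of finite index of a canonical Bernoulli shift. We can now decide when it is Bernoulli itself.

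\begin{Theorem}\label{thm:main}
For a chain $j\colon\qA\to\qA\otimes\qC$ the following assertions are equivalent:
\begin{itemize}
\item[(1)] The Markov shift is conjugate to some Bernoulli shift.
\item[(2)] The Markov shift is conjugate to the Bernoulli shift with base $(\qC,\psi)$.
\item[(3)] The chain is aperiodic and $\qM_+=\qM$.
\item[(4)] The chain is aperiodic and its dual weak process is observable by the classical subprocess.
\end{itemize}
If $\qA$ or $\qC$ is a factor then they are also equivalent to:
\begin{itemize}
\item[(5)] The chain is asymptotically complete.
\end{itemize}
\end{Theorem}

\begin{proof}
Bernoulli shifts are mixing. So (1) implies $\phi(b\,T^k(a))\to\phi(b)\phi(a)$, which is aperiodicity, and with Lemma \ref{lem:dense} we get (3). Theorem \ref{thm:intrinsic} shows that (3) and (4) are equivalent. By Proposition \ref{prop:bernoulli}, (3) implies (2), and (2) implies (1) trivially.

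Clearly (5) implies (2). If $\qA$ is a factor then $\qA^c=\C1$. If $\qC$ is a factor and the chain is aperiodic, then $\qA^c=\C1$ as well, as we saw at the beginning of the previous proof. In both cases $\qM_+=\qN$, and (3) implies (5).
\end{proof}

\noindent\textbf{Example:} Let $\qA=\C^2$ with the uniform state, $z=(1,-1)$ and $j(z)=z\otimes\sigma_3$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and $\psi=\tr$. Then $T(z)=0$, so the chain is aperiodic. Since $Z(P_{\C\Omega})=P_{\C\Omega}$, it is not asymptotically complete. If $\qC$ is the algebra of diagonal matrices then $\fg=\fh$, and the Markov shift is Bernoulli. If $\qC=M_2$ then it is not Bernoulli.

\medskip
For systems described by a type I factor, such as the micromaser treated in \cite{GHK17}, the finiteness assumptions can be dropped. The construction of the Markov shift in Section 2 applies without change.

\begin{Proposition}
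Let $\qA$ be a type I factor with separable predual and let $\qC$ be any von Neumann algebra, both with states. Let $j$ be normal, unital and state preserving, and let it intertwine the modular groups. Then the Markov shift is conjugate to a Bernoulli shift if and only if the chain is asymptotically complete.
\end{Proposition}

\begin{proof}
Only necessity needs a proof. Let $(e_{il})$ be matrix units of $\qA$. For $a\in\qA$ put $x_k=\alpha^k(a)\in\qM_{0,k}$ and $y_k=\sum_ie_{i1}x_ke_{1i}$. Then $y_k\in\qA'\cap\qM_{0,k}\subset\qN$ and $\|y_k\|\le\|a\|$. By Lemma \ref{lem:dense}
\[
(x_k-y_k)e_{ii}=[x_k,e_{i1}]e_{1i}\to0\quad\text{strongly, for each }i .
\]
Hence $\|a-\alpha^{-k}(y_k)\|_\omega=\|x_k-y_k\|_\omega\to0$, and $a\in\qN$.
\end{proof}

Classically every aperiodic transition matrix is realized by some asymptotically complete chain, a weak form of road coloring. So one might hope to obtain the Bernoulli property by a better choice of $j$ for the given $T$. This is impossible already for a qubit.

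\begin{Proposition}
Let $T$ be a unital, trace preserving, completely positive map on $M_2$. There is a chain with $(\qA,\phi)=(M_2,\tr)$ and transition operator $T$ whose Markov shift is Bernoulli if and only if $T$ has Kraus rank $4$.
\end{Proposition}

\begin{proof}
Put $\sigma_0=1$. There are unitaries $w_1,w_2$ and a probability vector $\pi$ with
\[
T(a)=\sum_{i=0}^3\pi_i\,t_i^*a\,t_i,\qquad t_i=w_2\sigma_iw_1,
\]
see \cite{KR01}. The Kraus rank is the number of non-zero $\pi_i$.

Suppose that all $\pi_i$ are positive and choose $0<\varepsilon<4\min\pi_i$. Let $\qC=M_2\oplus\C^4$, and let $\psi$ be $\varepsilon\tr$ on $M_2$ and have weights $\pi_i-\varepsilon/4$ on $\C^4$. Put $j(a)=(1\otimes a)\oplus\bigoplus_it_i^*at_i$. As $\frac14\sum_i t_i^*at_i=\tr(a)1$, the transition operator is $T$. Further $Z(1-P_{\C\Omega})=(1-\varepsilon)(1-P_{\C\Omega})$, so the chain is asymptotically complete.

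Now suppose that some $\pi_i$ vanishes. After changing $w_1$ by a Pauli matrix we may assume $\pi_0=0$. Any $j$ has the form $j(a)=U^*(a\otimes1)U$ with a unitary $U=\sum_it_i\otimes c_i$ in $M_2\otimes\qC$. The maps $a\mapsto t_i^*at_l$ are linearly independent. So if $j$ has transition operator $T$, then $\psi(c_0^*c_0)=\pi_0$, and $c_0=0$. From $U^*U=1$ we get $c_i^*c_l=c_l^*c_i$ for $i,l\in\{1,2,3\}$. For $k=1,2,3$ it follows that
\[
(\tr\otimes\id)\,j(w_2\sigma_kw_2^*)=\sum_{i,l=1}^3\tr(\sigma_i\sigma_k\sigma_l)\,c_i^*c_l=0,
\]
since the trace is antisymmetric in $i,l$. Hence $Z(P_{\C\Omega})=P_{\C\Omega}$. The chain is not asymptotically complete, and by Theorem \ref{thm:main} it is not Bernoulli.
\end{proof}

For instance $T(a)=\frac13\sum_{i=1}^3\sigma_ia\sigma_i$ multiplies traceless matrices by $-\frac13$, but none of its chains is Bernoulli.

\section{Controlled Couplings}

Let $S$ be a finite set with $d$ elements, $p$ a strictly positive probability vector on $S$, and $(u_s)_{s\in S}$ a family of unitaries in $M_n$. The \emph{controlled chain} $(u,p)$ is given by $(\qA,\phi)=(M_n,\tr)$, by $\qC=M_d$ with the state of density $\sum_sp_se_{ss}$, and by
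\[
j(a)=\sum_{s\in S}u_sau_s^*\otimes e_{ss},\qquad T(a)=\sum_{s\in S}p_s\,u_sau_s^* .
\]
It depends only on the classes of the $u_s$ in the projective unitary group $PU(n)$. Its Markov shift has the concrete form
\[
\qM=M_n\otimes\bigotimes_{k\in\Z}\qC^{(k)},\qquad
\alpha=\Ad\Big(\sum_su_s\otimes e^{(1)}_{ss}\Big)\circ\sigma,
\]
where $\sigma$ moves the copy $\qC^{(k)}$ of $\qC$ to $\qC^{(k+1)}$ and fixes $M_n$. Indeed, this $\alpha$ extends the given endomorphism of $\qM^+=M_n\otimes\bigotimes_{k\ge1}\qC^{(k)}$, and $\alpha^{-k}(\qM^+)=\sigma^{-k}(\qM^+)$ for $k\geq0$.

The diagonal matrices in the $\qC^{(k)}$ generate $\qD=L^\infty(X)$, where $X=S^\Z$ carries the measure $p^{\otimes\Z}$ and the shift $(\tau x)_k=x_{k+1}$. The relative commutant of $\qD$ in $\qM$ is $L^\infty(X,M_n)$. We define unitaries $h_k$ in this algebra by
\[
h_0(x)=1,\qquad h_k(x)=h_{k-1}(x)\,u_{x_k}\quad(k\in\Z).
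\]
Then $\alpha^k=\Ad(h_k)\circ\sigma^k$ for all $k\in\Z$.

Write $x\sim y$ if $x$ and $y$ differ in only finitely many places. In this case the products $h_k(x)h_k(y)^{-1}$ are eventually constant in both directions, and we put
\[
c^\pm(x,y)=\lim_{k\to\mp\infty}h_k(x)h_k(y)^{-1}.
\]
Identify $S$ with $\Z/d\Z$. The group $G=\bigoplus_\Z\Z/d\Z$ acts freely and nonsingularly on $X$ by translations, and $\qM=L^\infty(X,M_n)\rtimes G$. The implementing unitaries $\lambda_g$ are tensor products of permutation matrices, with $(\lambda_gF\lambda_g^*)(x)=F(x-g)$. Each $y\in\qM$ is determined by its Fourier coefficients $y_g=E(y\lambda_g^*)$, where $E$ is the conditional expectation onto $L^\infty(X,M_n)$. We put
\[
c^\pm_g(x)=c^\pm(x,x-g),\qquad\lambda^\pm_g=c^\pm_g\lambda_g .
\]
We call the chain \emph{separating} if different words of equal length in the $u_s$ have different products in $PU(n)$.

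\begin{Lemma}\label{lem:inout}
\begin{itemize}
\item[(a)] $\qM_\pm$ is the weakly closed span of the sets $\qD\lambda_g^\pm$, $g\in G$. In particular $y_g\in\qD c_g^\pm$ for all $y\in\qM_\pm$.
\item[(b)] If the chain is separating then $\qM_+\cap\qM_-=\qD$. Otherwise $\qM_+\cap\qM_-$ is not commutative.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) As $\qA$ is a factor, Theorem \ref{thm:intrinsic} gives $\qM_+=\qN$. This is the closure of the union, for $l\to-\infty$, of the increasing algebras
\[
\alpha^l\Big(\bigotimes_{k\ge1}\qC^{(k)}\Big)=h_l\Big(\bigotimes_{k>l}\qC^{(k)}\Big)h_l^* .
\]
Now $h_l$ commutes with $\qD$, and $h_l\lambda_gh_l^*=\lambda_g^+$ if $g$ is supported in $(l,\infty)$. This proves the claim for $\qM_+$. After the reflection $k\mapsto1-k$ the inverse $\alpha^{-1}$ is the Markov shift of the controlled chain $(u^*,p)$. So $\qM_-$ is generated by the algebras $h_m(\bigotimes_{k\le m}\qC^{(k)})h_m^*$, $m\to\infty$, and we argue in the same way. The statement about $y_g$ follows because $E$ is normal and $\qD c_g^\pm$ is weakly closed.

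(b) If $x$ and $y$ agree outside the interval $(l,m]$, then
\begin{equation}\label{eq:loop}
L(x,y):=c^-(x,y)\,c^+(x,y)^{-1}=h_m(x)\,(u_{y_{l+1}}\cdots u_{y_m})^{-1}\,h_l(x)^{-1}.
\end{equation}
This is a scalar if and only if $u_{x_{l+1}}\cdots u_{x_m}$ and $u_{y_{l+1}}\cdots u_{y_m}$ agree in $PU(n)$. So in the separating case $c_g^+(x)$ and $c_g^-(x)$ are never proportional for $g\ne0$, while $c_0^\pm=1$. Now (a) gives $\qM_+\cap\qM_-=\qD$. If the chain is not separating, then for some $g\ne0$ they are proportional on a cylinder set $B$. Then $1_B\lambda_g^+$ belongs to $\qM_+\cap\qM_-$ and does not commute with $\qD\subset\qM_+\cap\qM_-$.
\end{proof}

Thus for a separating chain the automorphism $\alpha$ alone determines the diagonal algebra $\qD$. From now on $u_s$, $h_k$, $c^\pm$ and $L$ are read in $PU(n)$. A tilde marks the objects belonging to a second controlled chain.

\begin{Proposition}\label{prop:cocycle}
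Let $(u,p)$ be separating, and let $\theta$ be a conjugacy from its Markov shift to that of a controlled chain $(\tilde u,\tilde p)$. Then $(\tilde u,\tilde p)$ is separating, $\tilde n=n$, and $\theta|_\qD$ is induced by a measure preserving isomorphism $\Phi\colon X\to\tilde X$ which commutes with the shifts. Further there is a measurable map $b\colon X\to PU(n)$ such that, for almost all $x$, the map $\Phi$ sends the $\sim$-class of $x$ onto that of $\Phi x$, and
\begin{align}
b(x)\,h_k(x)&=\tilde h_k(\Phi x)\,b(\tau^kx)&&(k\in\Z),\label{eq:coh}\\
b(x)\,L(x,y)\,b(x)^{-1}&=\tilde L(\Phi x,\Phi y)&&(y\sim x).\label{eq:L}
\end{align}
\end{Proposition}

\begin{proof}
We have $\theta(\qM_\pm)=\tilde\qM_\pm$. By Lemma \ref{lem:inout}(b) the second chain is separating and $\theta(\qD)=\tilde\qD$. Passing to relative commutants, $\theta$ maps $L^\infty(X,M_n)$ onto $L^\infty(\tilde X,M_{\tilde n})$. So $\tilde n=n$ and there are $\Phi$ and $b$ with
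\[
\theta(F)(\Phi x)=b(x)F(x)b(x)^{-1}.
\]
We have $\alpha^k(F)(x)=h_k(x)F(\tau^kx)h_k(x)^{-1}$. Hence $\theta\alpha=\tilde\alpha\theta$ shows that $\Phi$ commutes with the shifts and that \eqref{eq:coh} holds.

Fix $g\in G$ and a sign. The unitary $w=\theta(\lambda_g^\pm)\in\tilde\qM_\pm$ has Fourier coefficients $f_{g'}\tilde c^\pm_{g'}$ with $f_{g'}\in\tilde\qD$. Since $w$ is unitary, the sets $\{f_{g'}\ne0\}$ cover almost all of $\tilde X$. Compare the coefficients at $g'$ in the identity
\[
w\,\theta(F)=\theta\big(\lambda_g^\pm F(\lambda_g^{\pm})^*\big)\,w,\qquad F\in L^\infty(X,M_n).
\]
For almost all $x$ with $f_{g'}(\Phi x)\ne0$ we obtain
\[
\Ad\tilde c^\pm_{g'}(\Phi x)\big(\theta(F)(\Phi x-g')\big)=\Ad\big(b(x)c_g^\pm(x)\big)\big(F(x-g)\big).
\]
Taking a countable family of scalar functions $F$ which separates points gives $\Phi(x-g)=\Phi x-g'$. Then taking constant matrices gives
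\[
\tilde c^\pm(\Phi x,\Phi y)\,b(y)=b(x)\,c^\pm(x,y)\qquad\text{for }y=x-g .
\]
The two signs together yield \eqref{eq:L}. The same argument for $\theta^{-1}$ shows that classes are mapped onto classes.
\end{proof}

Let $\Gamma\subset PU(n)$ be the group generated by the $u_s$, and let $\Gamma_0$ be the normal subgroup of $\Gamma$ generated by the elements $u_su_t^{-1}$.

\begin{Lemma}\label{lem:group}
For every controlled chain and every $x\in X$, the elements $L(x,y)$ with $y\sim x$ generate $\Gamma_0$.
\end{Lemma}

\begin{proof}
Let $H$ be the group they generate. All $u_s$ agree modulo $\Gamma_0$, so \eqref{eq:loop} shows $H\subset\Gamma_0$. If $y$ arises from $x$ by replacing $x_{k+1}$ with $t$, then
\[
L(x,y)=h_k(x)\,u_{x_{k+1}}u_t^{-1}\,h_k(x)^{-1}.
\]
Hence $H\supset h_k(x)\Delta h_k(x)^{-1}$ for all $k$, where $\Delta$ is the group generated by all $u_su_t^{-1}$. Fix one generator $a=u_{s}$. As $h_{k+1}(x)\in h_k(x)\Delta a$, we have $Hh_{k+1}(x)=Hh_k(x)a$, and therefore $Hh_k(x)=Ha^k$ for all $k\in\Z$. It follows that $H$ contains all the groups $a^k\Delta a^{-k}$. These generate $\Gamma_0$.
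\end{proof}

\section{Rigidity}

Let $n,d\ge2$. We call $(u_s)_{s\in S}$ \emph{generic} if the $u_s$ are free generators of a dense subgroup of $PU(n)$. With respect to Haar measure almost every family is generic: see \cite{Ep71} for freeness and \cite{Au34} for density.

A generic chain is separating. The closure of $\Gamma_0$ is a nontrivial normal subgroup of the simple group $PU(n)$, so $\Gamma_0$ is dense. This implies that the chain is aperiodic. In fact, $T$ is a Hilbert--Schmidt contraction, and if $T(a)=\zeta a$ with $|\zeta|=1$, then $u_sau_s^*=\zeta a$ for all $s$ by strict convexity. So $a$ is fixed by $\Gamma_0$ and is a scalar.

\begin{Theorem}\label{thm:rigid}
Let $(u,p)$ be a controlled chain with generic $u$, and let $(\tilde u,\tilde p)$ be any controlled chain. Their Markov shifts are conjugate if and only if $\tilde n=n$ and there are a bijection $\pi\colon S\to\tilde S$ and $g\in PU(n)$ with
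\[
\tilde p_{\pi(s)}=p_s,\qquad\tilde u_{\pi(s)}=g\,u_s\,g^{-1}\qquad(s\in S).
\]
Moreover, for every conjugacy the map $\Phi$ of Proposition \ref{prop:cocycle} is a power of the shift, followed by such a bijection $\pi$ applied in each coordinate.
\end{Theorem}

\begin{proof}
The condition is obviously sufficient. Given a conjugacy, take $\Phi$ and $b$ from Proposition \ref{prop:cocycle}. We are free to replace $\tilde u_s$ by $g^{-1}\tilde u_sg$ and $b$ by $g^{-1}b$, for any $g\in PU(n)$. Let $\ell\colon\Gamma\to\Z$ be the exponent sum on the free group $\Gamma$. Its kernel is $\Gamma_0$.

\emph{Step 1: We may assume that $\tilde\Gamma=\Gamma$, that $\ell(\tilde u_s)=1$ for all $s$, and that $b$ takes values in $\Gamma$.}
By \eqref{eq:L} and Lemma \ref{lem:group},
\[
b(x)\,\Gamma_0\,b(x)^{-1}=\tilde\Gamma_0\qquad\text{for almost all }x .
\]
The dense group $\Gamma_0$ has trivial centralizer in $PU(n)$. Decreasing sequences of closed subgroups of a compact Lie group stabilize, so some finite subset of $\Gamma_0$ already has trivial centralizer. The element $b(x)$ is determined by the images of this finite set in the countable group $\tilde\Gamma_0$. Hence $b$ takes only countably many values. After a conjugation we may assume that $B=\{b=1\}$ has positive measure. Then $\tilde\Gamma_0=\Gamma_0$.

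Let $a$ be any of the $u_s$ and $\tilde a$ any of the $\tilde u_s$. By mixing, $B\cap\tau^{-k}B$ has positive measure for all large $k$. On this set \eqref{eq:coh} reads $h_k(x)=\tilde h_k(\Phi x)$. So $\Gamma_0a^k=\Gamma_0\tilde a^k$ for all large $k$. Both $a$ and $\tilde a$ normalize $\Gamma_0$, and we conclude that $\Gamma_0a=\Gamma_0\tilde a$. Thus $\tilde\Gamma=\Gamma$ and $\ell(\tilde a)=1$. By \eqref{eq:coh} the set $\{b\in\Gamma\}$ is invariant. It contains $B$, so it has full measure.

\emph{Step 2: Boundary points.}
Consider the Cayley tree of $\Gamma$, with edges oriented from $\gamma$ to $\gamma u_s$ and with word length $|\cdot|$. The group acts from the left and preserves the orientation. The path $k\mapsto b(x)h_k(x)$ is a bi-infinite geodesic which follows the orientation. Denote its ends for $k\to\pm\infty$ by $\xi^\pm$.

By \eqref{eq:coh} the distance between $b(x)h_k(x)$ and $\tilde h_k(\Phi x)$ is $|b(\tau^kx)|$, and the function $|b\circ\tau|-|b|$ is bounded. By the ergodic theorem $|b(\tau^kx)|/|k|$ converges almost everywhere as $k\to\pm\infty$, and by recurrence the limit is $0$. Therefore, with $\tilde x=\Phi x$,
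\[
\xi^\pm=\lim_{k\to\pm\infty}\tilde h_k(\tilde x).
\]
So $\xi^+$ is a function of $(\tilde x_k)_{k\ge1}$ and $\xi^-$ is a function of $(\tilde x_k)_{k\le0}$. In particular they are independent. Their laws $\nu^\pm$ satisfy
\[
\nu^+=\sum_s\tilde p_s\;\tilde u_s\nu^+,\qquad\nu^-=\sum_s\tilde p_s\;\tilde u_s^{-1}\nu^- .
\]
Hence the support $K^+$ of $\nu^+$ is mapped into itself by each $\tilde u_s$, and the support $K^-$ of $\nu^-$ by each $\tilde u_s^{-1}$. The measures $\nu^\pm$ have no atoms, because the ends of $k\mapsto h_k(x)$ have non-atomic laws and $\Gamma$ is countable.

\emph{Step 3: A product $\gamma$ of $k\ge1$ of the elements $\tilde u_s$ has a positively oriented axis and translation length $k$.}
Since $\ell(\gamma)=k\ne0$, the element $\gamma$ translates along an axis from a repelling end $\gamma^-$ to an attracting end $\gamma^+$. The closed set $K^+$ is mapped into itself by $\gamma$ and contains a point different from $\gamma^-$. So $\gamma^+\in K^+$, and similarly $\gamma^-\in K^-$.

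Suppose that the axis passes through some edge against its orientation. Removing this edge splits the boundary into open sets $O^-\ni\gamma^-$ and $O^+\ni\gamma^+$. By independence, the event that $\xi^-\in O^-$ and $\xi^+\in O^+$ has positive probability. On this event the geodesic from $\xi^-$ to $\xi^+$ passes through the edge against its orientation, which contradicts Step 2. So the axis follows the orientation, and the translation length is $\ell(\gamma)=k$.

\emph{Step 4: The generators.}
By Step 3 each $\tilde u_s$ has translation length $1$ and each $\tilde u_s\tilde u_t$ has translation length $2$. If two hyperbolic automorphisms of a tree have disjoint axes, then the translation length of their product is the sum of their translation lengths plus twice the distance of the axes \cite[Section 1]{CM87}. So the axes of the $\tilde u_s$ meet pairwise. Finitely many subtrees which meet pairwise have a common vertex $g\in\Gamma$. Then $g^{-1}\tilde u_sg$ moves the vertex $1$ along one positively oriented edge, so it is one of the generators $u_t$.

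The resulting map $\tilde S\to S$ is injective because the second chain is separating. It is surjective because $\tilde\Gamma=\Gamma$. After conjugating by $g$ and relabelling we may assume that $\tilde S=S$ and $\tilde u=u$.

\emph{Step 5: The probabilities.}
Now $k\mapsto h_k(\Phi x)$ and $k\mapsto b(x)h_k(x)$ are positively oriented geodesics with the same ends. Comparing exponent sums gives
\[
b(x)h_k(x)=h_{k+r}(\Phi x),\qquad r=\ell(b(x)).
\]
By \eqref{eq:coh} the function $\ell\circ b$ is shift invariant, so $r$ is constant. Reading off the edges we find $x_k=(\Phi x)_{k+r}$. Thus $\Phi=\tau^{-r}$, and $\tilde p=p$ because $\Phi$ is measure preserving.
\end{proof}

\begin{Corollary}
Let $n,d\ge2$ and let $p$ be uniform. The generic controlled chains give a continuum of pairwise non-conjugate aperiodic Markov shifts on the hyperfinite $\mathrm{II}_1$ factor. All of them have Connes--St{\o}rmer entropy $\log d$. None of them is Bernoulli, and none is of the form $\beta^m$ with an automorphism $\beta$ and $m\ge2$.
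\end{Corollary}

\begin{proof}
For uniform $p$ the algebra $\qM$ is an infinite tensor product of matrix algebras with their traces. By Theorem \ref{thm:rigid} the number $\sum_s|\tr u_s|^2$ is a conjugacy invariant of generic chains. It has a non-atomic law under Haar measure, so it takes a continuum of values on them.

The entropy is at least that of the restriction to $\qN$, which is $\log d$. The algebras $\alpha^i(\qM_{l,m})$ for $0\le i<k$ all lie in $\qM_{l,m+k}$, a matrix algebra of size $nd^{m-l+k}$. So the Kolmogorov--Sinai theorem of \cite{CS75} gives the opposite inequality. By Lemma \ref{lem:inout}(b) we have $\qM_+\cap\qM_-=\qD$, whereas for a Bernoulli shift this intersection is the whole algebra.

Finally, if $\beta^m=\alpha$ then $\beta$ is a conjugacy of $\alpha$ with itself. By Theorem \ref{thm:rigid} it induces on $X$ a map $\tau^r\pi$, where $\pi$ permutes the letters. As $\alpha$ induces $\tau^{-1}$, we get $\tau^{rm}\pi^m=\tau^{-1}$. This forces $rm=-1$, so $m=1$.
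\end{proof}

For $n=d=2$ these automorphisms are generated by a single controlled two-qubit gate. Classically an aperiodic Markov shift remembers nothing of its transition matrix except the entropy. Here, within the controlled family, it remembers the transition operator up to unitary equivalence. The chains between the two extremes of Theorems \ref{thm:main} and \ref{thm:rigid}, for example controlled chains with a finite or amenable group $\Gamma$, remain to be classified. For them the inclusions $\qM_+\subset\qM\supset\qM_-$ are the natural invariant to start from.

\end{document}
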